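\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Step}[1]{\par\medskip\noindent\textit{#1.}\quad}

\title[Parseval orbit frames inside arbitrary lattices]
{Parseval orbit frames inside arbitrary lattices:\\
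the density theorem beyond square-integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a density theorem for the whole unitary dual of an exponential
solvable Lie group. Let $\pi$ be an infinite-dimensional irreducible
representation and $\Lambda$ a lattice in the quotient by its projective
kernel. Some subset of $\Lambda$ samples a Parseval frame from a single orbit
if and only if $d_\pi\covol(\Lambda)\le1$. Here $d_\pi$ is the formal degree
in the square-integrable case, which was known, and $d_\pi=0$ otherwise. Thus,
in the absence of square-integrability, every lattice supports a Parseval
frame, however sparse it is. The proof combines a Gaussian selection of
sampling points with a storage construction that works in discrete groups.
The same method classifies the mixing representations of amenable ICC groups
that have an orbit frame: they are those contained in the regular
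representation and those disjoint from it. It also gives Parseval frames
inside every lattice of a simple Lie group for small representations, such as
the metaplectic representation in rank at least two. Finally, we construct an
irreducible representation of the integer Heisenberg group with no orbit frame
at all, so the irreducible orbit-frame problem has a negative answer for
general locally compact groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orbit frames and sampling lattices}

Let $\pi$ be a strongly continuous unitary representation of a
second-countable locally compact group $G$ on a separable Hilbert space $\cH$.
An \emph{orbit frame} is a countable family
$\pi(\Gamma)\phi=(\pi(\gamma)\phi)_{\gamma\in\Gamma}$ such that, for some
$0<A\le B<\infty$,
\[
 A\|f\|^2\le\sum_{\gamma\in\Gamma}|\ip f{\pi(\gamma)\phi}|^2\le B\|f\|^2
 \qquad(f\in\cH).
\]
It is \emph{Parseval} if $A=B=1$. These sums depend only on the image of
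$\Gamma$ in $Q=G/K$, where the \emph{projective kernel} $K$ consists of the
elements that act by scalars.

We study the situation in which the available sampling points are prescribed.
A lattice $\Lambda$ is given in advance, and we say that it \emph{supports} a
frame if there is an orbit frame with $\Gamma\subset\Lambda$. Passing to a
subset is unavoidable. If a full orbit $\pi(\Lambda)\phi$ satisfies the upper
frame inequality, then integration over a fundamental domain shows that the
coefficients of $\phi$ are square-integrable on $Q$. For many irreducible
representations this forces $\phi=0$.

\subsection{Historical position and extent of the new results}

The lattice problem goes back to Perelomov \cite{Perelomov}. For a
square-integrable representation it is governed by the product of the formal
degree and the covolume. This is the density theorem of Rieffel, Bekka and
others \cite{Rieffel,Bekka,Enstad,RvV}. Enstad and van Velthoven \cite{EvV}
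proved that the density condition is both necessary and sufficient for all
projective discrete series of exponential groups. These results embed
$\pi|_\Lambda$ in a multiple of a twisted regular representation, and they
give no information when there is no such embedding.

Frames for induced representations that need not be square-integrable were
constructed in \cite{Oussa18,Oussa19}. Belti\c t\u a and van Velthoven
\cite{BvV} found frames of Beurling density zero for square-integrable
representations of solvable groups of exponential growth. In these works the
sampling set comes out of the construction and is not prescribed.

The closest earlier work is that of Oussa \cite{Oussa26}. He obtained orbit
frames with bounds $(1\pm\varepsilon)^2$ for all infinite-dimensional
irreducible representations of exponential groups, of connected semisimple
groups with finite center, and of $\mathrm{SL}_d$ over local fields. His
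method stores many small vectors at distant positions in one generator, an
idea that also occurs in \cite{FOSZ}, and it is the model for our
Section~\ref{sec:storage}. He recovers a stored vector by using a large number
of group elements close to the identity. A lattice has no such elements.
Lattice sampling and exact tightness are both named in \cite{Oussa26} as
features that the method does not provide.

We obtain the missing redundancy from the failure of square-integrability
itself. Along a F\o lner set, the orbit of a vector then stays close to a
subspace of very small relative dimension. We draw a Gaussian vector from this
subspace and keep only the lattice points at which one of its coefficients is
unusually large. On average the resulting frame operator is almost a
prescribed rank-one operator, although the generator is tiny.

Three auxiliary arguments have predecessors. Proposition~\ref{prop:pure} is an
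analogue of the law of pure type for Fourier frames \cite{HLL}.
Lemma~\ref{lem:compress} is in the spirit of Voiculescu's description of
regular multiplicity as an approximation entropy \cite{Voiculescu}. In
Section~\ref{sec:counter} we play a vanishing tail against the lower frame
bound at a remote scale, as is done for Cantor measures in \cite{DLT}.

\begin{remark}[Limits of the claims]
The square-integrable half of Theorem~\ref{thm:main} is quoted from
\cite{RvV,EvV}. Our contribution is the other half. The lattice lies in $G/K$,
as in \cite{EvV}, and not every such quotient has one. We claim no regularity
of the generator, and our frames need not be bases. For simple Lie groups we
treat only the representations described in Theorem~\ref{thm:simple}.
\end{remark}

\subsection{Main results}

For an irreducible representation $\pi$ with $Q=G/K$ unimodular, let $d_\pi$
be the formal degree if $\pi$ is square-integrable modulo $K$, and put
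$d_\pi=0$ otherwise.

\begin{theorem}[Density theorem on the whole dual]\label{thm:main}
Let $\pi$ be an infinite-dimensional irreducible unitary representation of an
exponential solvable Lie group $G$, with projective kernel $K$. For a lattice
$\Lambda$ in $G/K$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Some family $\pi(\Gamma)\phi$ with $\Gamma\subset\Lambda$ is complete.
\item $\Lambda$ supports a frame.
\item $\Lambda$ supports a Parseval frame.
\item $d_\pi\covol(\Lambda)\le1$.
\end{enumerate}
In particular, if $\pi$ is not square-integrable modulo $K$, then every
lattice supports a Parseval frame.
\end{theorem}

The proof takes place largely in the discrete group $\Lambda$, and it yields a
classification for groups with no Lie structure. A representation is
\emph{mixing} if its coefficients vanish at infinity. A group is \emph{ICC} if
all its nontrivial conjugacy classes are infinite. Lamplighter groups and the
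solvable Baumslag--Solitar groups $BS(1,n)$, $n\ge2$, are amenable ICC groups.

\begin{theorem}[Amenable ICC groups]\label{thm:icc}
For a mixing unitary representation $\pi$ of a countably infinite amenable ICC
group, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\pi$ has an orbit frame.
\item $\pi$ has a Parseval orbit frame.
\item $\pi$ is either contained in the regular representation or disjoint
from it.
\end{enumerate}
In the disjoint case, the generators of Parseval orbit frames are dense in the
unit ball of $\cH$. Every irreducible mixing representation has a Parseval
orbit frame.
\end{theorem}

Amenability is needed only for one subgroup of the ambient group, and this
subgroup need not meet the lattice.

\begin{theorem}[Simple Lie groups]\label{thm:simple}
Let $G$ be a connected noncompact simple Lie group with finite center, and let
$\pi$ be a unitary representation without nonzero invariant vectors. Suppose
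that $\pi|_N$ is disjoint from the regular representation of $N$ for some
closed unimodular amenable subgroup $N$. Then every lattice in $G$, cocompact
or not, supports a Parseval frame for $\pi$.
\end{theorem}

Our last theorem shows that irreducibility alone does not guarantee an orbit
frame.

\begin{theorem}[A representation without orbit frames]\label{thm:counter}
The integer Heisenberg group has an infinite-dimensional irreducible unitary
representation with no orbit frame, even if repeated sampling points are
allowed.
\end{theorem}

\subsection{Architecture of the argument}

The positive results rest on four steps.
\begin{enumerate}[label=\textnormal{\textbf{Step \arabic*.}},leftmargin=*]
\item Amenability turns the absence of Bessel vectors into a dimension
estimate for orbits.
\item Gaussian selection turns this estimate into finite systems in $\Lambda$
that have tiny generators and an almost rank-one frame operator.
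\item A storage construction merges these systems into one orbit. Each round
removes a fixed fraction of the remaining defect in a given direction, so the
limit is exactly Parseval.
\item The structure of the group supplies the storage positions. The center
needs special care, since conjugation does not move it.
\end{enumerate}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:gauss}
carries out the first two steps and Section~\ref{sec:storage} the third.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:exp},
Theorems~\ref{thm:icc} and \ref{thm:simple} in Section~\ref{sec:beyond}, and
Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\section{Analytic and representation-theoretic background}\label{sec:prelim}

\subsection{Blocks and central coefficients}

Groups are second countable and locally compact. Hilbert spaces are separable
and nonzero, and inner products are linear in the first variable. We write
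$P_u=\ip{\cdot}{u}u$ for any vector $u$.

A \emph{projective representation} is a Borel map $\pi$ into the unitary
group, with $\pi(e)=I$, that induces a continuous homomorphism into the
projective unitary group. A unitary representation of $G$ defines one of $G/K$
through a Borel section, and we keep the same letter for it. For central $z$
we have
\begin{equation}\label{eq:beta}
 \pi(x)\pi(z)\pi(x)^{-1}=\beta(x,z)\pi(z),
\end{equation}
where $\beta$ is a continuous bicharacter.

Let $\pi$ be a projective representation of a countable group $\Lambda$, and
let $Z$ be a central subgroup. A dense invariant subspace $\cD\subset\cH$ is
\emph{$Z$-summable} if
\[
 \sum_{z\in Z}|\ip{\pi(z)\xi}{\eta}|<\infty\qquad(\xi,\eta\in\cD).
\]
For $\xi\in\cD$ define $\omega_\xi\in\ell^1(Z)$ by
$\omega_\xi(z)=\ip{\pi(z)\xi}{\xi}$. A \emph{block} is a pair $(E,\xi)$ with
$E\subset\Lambda$ finite and $\xi\in\cD$. Its frame operator is
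\[
 S(E,\xi)=\sum_{g\in E}P_{\pi(g)\xi}.
\]
Let $J(E,\xi)$ be the $E\times E$ matrix whose $(g,g')$ entry is
$\ip{\pi(g')\xi}{\pi(g)\xi}$ if $g^{-1}g'\in Z$, and zero otherwise.

\begin{lemma}\label{lem:J}
Each $J(E,\xi)$ is positive semidefinite. For finitely many $\xi_j\in\cD$,
\[
 \Bigl\|\sum_jJ(E,\xi_j)\Bigr\|\le\Bigl\|\sum_j\omega_{\xi_j}\Bigr\|_1 .
\]
\end{lemma}

\begin{proof}
The matrix $J(E,\xi)$ is a direct sum of Gram matrices, one for each coset of
$Z$. If $g^{-1}g'\in Z$, its $(g,g')$ entry is $\omega_\xi(g^{-1}g')$ times a
unimodular factor that does not depend on $\xi$. Schur's test gives the bound.
\end{proof}

\subsection{Singular representations}

A vector $a$ is a \emph{Bessel vector} for a projective representation of $G$
if $\int_G|\ip f{\pi(x)a}|^2dx\le B\|f\|^2$ for some $B$ and all $f$. We call
$\pi$ \emph{singular} if zero is its only Bessel vector. An irreducible
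projective representation that is not square-integrable is singular.

A unitary representation is singular exactly when it is disjoint from the
regular representation. Indeed, a nonzero Bessel vector defines a nonzero
intertwiner into $L^2(G)$. Conversely, the projections of functions in
$C_c(G)$ onto an invariant subspace of $L^2(G)$ are Bessel vectors.

\begin{proposition}[Pure type]\label{prop:pure}
If a unitary representation of a countable amenable group $\Lambda$ has an
orbit frame, then it is singular or is contained in the regular
representation.
\end{proposition}

\begin{proof}
Let $\pi(\Gamma)\phi$ be a frame and $\mathfrak m$ a right-invariant mean.
Testing on $\pi(x)f$ gives
\[
 A\|f\|^2\le\sum_{g\in\Lambda}\mathbf 1_\Gamma(xg)\,|\ip f{\pi(g)\phi}|^2
 \le B\|f\|^2\qquad(x\in\Lambda).
\]
Suppose that $a\ne0$ is a Bessel vector. Then $\sum_g|\ip a{\pi(g)\phi}|^2$
converges. We may therefore apply $\mathfrak m$ term by term in $x$, with
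$f=a$, and the lower bound gives $\mathfrak m(\Gamma)>0$. Applying
$\mathfrak m$ to finite partial sums for arbitrary $f$ gives
$\mathfrak m(\Gamma)\sum_g|\ip f{\pi(g)\phi}|^2\le B\|f\|^2$. So the analysis
operator of $\pi(\Lambda)\phi$ is a bounded injective intertwiner into
$\ell^2(\Lambda)$. Its polar decomposition provides the embedding.
\end{proof}

\subsection{Two published inputs}

\begin{theorem}[{\cite{BL}; see \cite[Section~2]{Oussa26}}]\label{thm:BL}
Let $\pi$ be an irreducible unitary representation of an exponential solvable
Lie group $G$. Then $Q=G/K$ is exponential, and every function
$|\ip{\pi(\cdot)\xi}{\eta}|$ belongs to $C_0(Q)$.
\end{theorem}

\begin{theorem}[{\cite{RvV}, \cite[Theorem~1.4]{EvV}}]\label{thm:density}
Let $\Lambda$ be a lattice in an exponential solvable Lie group, and let $\pi$
be an irreducible square-integrable projective representation of that group.
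If $\pi|_\Lambda$ has a cyclic vector, then $d_\pi\covol(\Lambda)\le1$. If
this inequality holds, then some full orbit $\pi(\Lambda)\phi$ is a frame.
\end{theorem}

The frame operator of a full orbit commutes with $\pi(\Lambda)$. Applying its
inverse square root to $\phi$ makes the last frame Parseval.

\section{The Gaussian amplification construction}\label{sec:gauss}

\subsection{Compressible orbits}

\begin{definition}
A projective representation of a unimodular group $G$ is \emph{compressible}
if, for every unit vector $v$ and every $\delta>0$, there are a relatively
compact Borel set $\Psi\subset G$ and a finite-dimensional subspace
$L\subset\cH$ such that
\begin{equation}\label{eq:compress}
 \dim L+\int_\Psi\dist(\pi(y)v,L)^2\,dy<\delta|\Psi| .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:compress}
Every singular projective representation of a unimodular amenable group is
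compressible.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:compress} cannot be achieved for some $v$ and $\delta$.
We construct a nonzero Bessel vector.

\Step{Step 1: normalize the orbit}
Choose compact sets $\Psi_n$ with
$|\Psi_ng\,\triangle\,\Psi_n|/|\Psi_n|\to0$ for every $g$. Put
$T_n=\int_{\Psi_n}P_{\pi(y)v}\,dy$, a positive trace-class operator. If $L$ is
spanned by its eigenvectors with eigenvalue greater than $1$, the left side of
\eqref{eq:compress} equals $\tr\min(T_n,1)$. Since
$\min(t,1)\le2t/(1+t)$, it follows that
\[
 \tr\bigl(T_n(I+T_n)^{-1}\bigr)\ge\tfrac12\delta|\Psi_n| .
\]
Define $c_n(y)=\pi(y)^{-1}(I+T_n)^{-1}\pi(y)v$ for $y\in\Psi_n$, and
$c_n(y)=0$ elsewhere. Then $\|c_n(y)\|\le1$ and
\begin{equation}\label{eq:cn}
 \int_G\ip{c_n(y)}v\,dy\ge\tfrac12\delta|\Psi_n|,\qquad
 \int_GP_{\pi(y)c_n(y)}\,dy=T_n(I+T_n)^{-2}\le I .
\end{equation}

\Step{Step 2: average}
Pass to a subsequence along which $|\Psi_n|^{-1}\int_Gc_n(y)\,dy$ converges
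weakly to a vector $a$. Then $\ip av\ge\delta/2$, so $a\ne0$. By the F\o lner
property, for each $g$ the vector $a$ is also the weak limit of
$|\Psi_n|^{-1}\int_{\Psi_n}c_n(xg)\,dx$. The Cauchy--Schwarz inequality gives
\[
 |\ip f{\pi(g)a}|^2\le\liminf_n\frac1{|\Psi_n|}\int_{\Psi_n}
 |\ip{\pi(x)f}{\pi(xg)c_n(xg)}|^2\,dx .
\]
Integrate in $g$, and use Fatou's lemma and \eqref{eq:cn}. The result is
$\int_G|\ip f{\pi(g)a}|^2dg\le\|f\|^2$, which contradicts singularity.
\end{proof}

\begin{lemma}\label{lem:subgroup}
Let $\pi$ be a unitary representation of a unimodular group $G$, and let $N$
be a closed unimodular subgroup. If $\pi|_N$ is compressible, so is $\pi$.
\end{lemma}

\begin{proof}
Fix $v$ and $\delta$. Choose $0\le\psi\in C_c(G)$ of integral one such that
$\|\pi(c)v-v\|^2\le\delta/4$ on its support. There is a constant $M\ge2$ with
$\int_N\psi(n^{-1}y)\,dn\le M$ for all $y$. Choose $\Psi\subset N$ and $L$
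satisfying \eqref{eq:compress} on $N$, with $\delta/(2M)$ in place of
$\delta$. Put $w(y)=\int_\Psi\psi(n^{-1}y)\,dn$. Then $w$ has compact support,
$0\le w\le M$, and $\int_Gw=|\Psi|$. For $c$ in the support of $\psi$,
\[
 \dist(\pi(nc)v,L)^2\le2\dist(\pi(n)v,L)^2+\delta/2 .
\]
Consequently
\[
 M\dim L+\int_Gw(y)\dist(\pi(y)v,L)^2\,dy<\delta\int_Gw .
\]
The two sides are the integrals over $0<t<M$ of the two sides of
\eqref{eq:compress} for the set $\{w>t\}$. One of these sets therefore
satisfies \eqref{eq:compress}.
\end{proof}

\subsection{Rank-one operators from tiny generators}

\begin{definition}
The triple $(\pi|_\Lambda,Z,\cD)$ has the \emph{amplification property} if,
for every $u\in\cH$ and $\varepsilon>0$, there are finitely many blocks
$(E_i,\xi_i)$ with
\begin{equation}\label{eq:amp}
 \Bigl\|\sum_iS(E_i,\xi_i)-P_u\Bigr\|<\varepsilon,\qquad
 \Bigl\|\sum_i\omega_{\xi_i}\Bigr\|_1<\varepsilon .
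\end{equation}
\end{definition}

The second inequality implies $\sum_i\|\xi_i\|^2<\varepsilon$, and it says
exactly this when $Z$ is trivial.

\begin{proposition}[Amplification]\label{prop:amp}
Let $\Lambda$ be a lattice in $G$, and let $\pi$ be a compressible projective
representation of $G$. Let $Z\le\Lambda$ be central in $G$, and assume that
\[
 Z_0=\{z\in Z:\beta(\cdot,z)\equiv1\}
\]
is finite. If $\cD$ is $Z$-summable and $\pi(G)$-invariant, then
$(\pi|_\Lambda,Z,\cD)$ has the amplification property.
\end{proposition}

\begin{proof}
By scaling we may assume $\|u\|=1$. Let $R>0$ be large, and let $\delta>0$ be
small in terms of $R$. Choose $\Psi$ and $L$ as in \eqref{eq:compress} with
$v=u$. The inequality is strict, so a small perturbation of $L$ allows us to
assume $L\subset\cD$. Put $\Omega=\Psi^{-1}$. For $x\in\Omega$, let $\Pi_x$ be
the orthogonal projection onto $\pi(x)L$, and put $r_x=\|u-\Pi_xu\|$. Then
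\begin{equation}\label{eq:rx}
 \dim L<\delta|\Omega|,\qquad\int_\Omega r_x^2\,dx<\delta|\Omega| .
\end{equation}

\Step{Step 1: select the large coefficients}
Let $\zeta$ be a standard complex Gaussian vector in $L$, and put
\[
 \Omega_\zeta=\{x\in\Omega:|\ip{\pi(x)\zeta}u|^2>R\|\Pi_xu\|^2\}.
\]
Fix $x$ with $\Pi_xu\ne0$, and let $u_x=\Pi_xu/\|\Pi_xu\|$. We can write
$\pi(x)\zeta=\tau u_x+\zeta'$. Here $\tau$ is a standard complex Gaussian
variable, and $\zeta'$ is independent of $\tau$, centered, and has covariance
$\Pi_x-P_{u_x}$. The point $x$ is selected exactly when $|\tau|^2>R$. Since
$|\tau|^2$ is exponentially distributed,
\[
 \E\bigl[\mathbf 1_{\Omega_\zeta}(x)P_{\pi(x)\zeta}\bigr]
 =\e^{-R}\bigl((R+1)P_{u_x}+\Pi_x-P_{u_x}\bigr)
 =\e^{-R}(RP_{u_x}+\Pi_x).
\]
Also $\|P_{u_x}-P_u\|=r_x$. If $\Pi_xu=0$, then $x$ is never selected and
$r_x=1$. In both cases $\e^R/R$ times the expectation is within $1/R+r_x$ of
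$P_u$. By \eqref{eq:rx},
\begin{equation}\label{eq:cont}
 \Bigl\|\frac{\e^R}{R|\Omega|}\,\E\int_{\Omega_\zeta}P_{\pi(x)\zeta}\,dx
 -P_u\Bigr\|\le\frac1R+\sqrt\delta .
\end{equation}

\Step{Step 2: pass to the lattice}
Let $g_0$ be uniformly distributed on a fundamental domain for
$\Lambda\backslash G$. Let $x_1,\dots,x_n$ be distributed according to a
probability measure $\rho$ on $G$ with full support. Take these variables and
$\zeta$ to be independent, and put $g=g_0x_1\cdots x_n$. Right translates of a
fundamental domain are fundamental domains, and $G$ is unimodular. Hence, for
integrable $F$,
\[
 \E\sum_{\lambda\in\Lambda}F(\lambda g)=\frac1{\covol(\Lambda)}\int_GF .
\]
Define a random block by
\[
 E=\{\lambda\in\Lambda:\lambda g\in\Omega_\zeta\},\qquad
 \xi=t\,\pi(g)\zeta,\qquad t^2=\frac{\covol(\Lambda)\,\e^R}{R|\Omega|}.
\]
Since $P_{\pi(\lambda)\xi}=t^2P_{\pi(\lambda g)\zeta}$, inequality
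\eqref{eq:cont} becomes
\[
 \|\E\,S(E,\xi)-P_u\|\le1/R+\sqrt\delta .
\]

\Step{Step 3: remove the central coefficients}
By \eqref{eq:beta}, $\omega_\xi(z)=t^2\overline{\beta(g,z)}\,\omega_\zeta(z)$.
For $z\notin Z_0$ the character $\beta(\cdot,z)$ is not constant, so
\[
 |\E\beta(g,z)|\le\Bigl|\int_G\beta(x,z)\,d\rho(x)\Bigr|^n\longrightarrow0 .
\]
The function $\E\omega_\zeta$ belongs to $\ell^1(Z)$ and is bounded by
$\dim L$. Dominated convergence and \eqref{eq:rx} give
\[
 \limsup_{n\to\infty}\|\E\omega_\xi\|_1\le|Z_0|\,t^2\dim L
 \le|Z_0|\covol(\Lambda)\,\e^R\delta/R .
\]
Choosing $R$, then $\delta$, and then $n$, we obtain
$\|\E S(E,\xi)-P_u\|<\varepsilon$ and $\|\E\omega_\xi\|_1<\varepsilon$.

\Step{Step 4: remove the randomness}
The pair $(S(E,\xi),\omega_\xi)$ is a random element of the separable Banach
space $\mathcal K(\cH)\oplus\ell^1(Z)$. It is integrable, because
$\tr S(E,\xi)$ has finite mean and $\|\omega_\xi\|_1\le Ct^2\|\zeta\|^2$ with
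$C$ depending on $L$. Its expectation is therefore a limit of finite convex
combinations of its values. A convex combination with weights $p_i$ is the sum
of the pairs attached to the blocks $(E_i,\sqrt{p_i}\,\xi_i)$. This proves
\eqref{eq:amp}.
\end{proof}

\section{The two-sided storage construction}\label{sec:storage}

In this section $\pi$ is a projective representation of a countable group
$\Lambda$, the subgroup $Z$ is central, and $\cD$ is $Z$-summable.

\subsection{Abstract theorem}

\begin{definition}
A sequence $(h_m)$ in $\Lambda$ is an \emph{escape sequence} if the following
hold.
\begin{enumerate}[label=\textnormal{(E\arabic*)}]
\item $\sum_{z\in Z}|\ip{\pi(z)\pi(h_m)\xi}\eta|\to0$ for all
$\xi,\eta\in\cD$.
\item In the weak operator topology, $\pi(h_msh_m)\to0$ for all $s\in\Lambda$,
and $\pi(h_msh_m^{-1})\to0$ and $\pi(h_m^{-1}sh_m)\to0$ for all $s\notin Z$.
\item $\beta(h_m,z)\to1$ for all $z\in Z$.
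\end{enumerate}
\end{definition}

By taking adjoints, we see that (E1) and (E2) also hold for $(h_m^{-1})$.
Condition (E1) implies that $\pi(h_m)\to0$ weakly. It also implies that $h_m$
eventually leaves each coset of $Z$, since the sum in (E1) depends only on the
coset.

\begin{theorem}[Exact storage]\label{thm:storage}
Assume that $(\pi,Z,\cD)$ has the amplification property and an escape
sequence. Let $\phi_0\in\cD$ satisfy $\|\omega_{\phi_0}\|_1<1$, and let
$\eta>0$. Then there are $\phi\in\cH$ and $\Gamma\subset\Lambda$ such that
$\|\phi-\phi_0\|\le\eta$ and $\pi(\Gamma)\phi$ is a Parseval frame.
\end{theorem}

The many blocks in \eqref{eq:amp} have comparable sizes, so a later block is
not negligible for an earlier one. We therefore place them all at once and
compute the interference exactly.

\subsection{Simultaneous placement}

\begin{lemma}\label{lem:place}
Assume that an escape sequence exists. Let $(E_i,\xi_i)$, $0\le i\le n$, be
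blocks, and let $X:\bigoplus_i\ell^2(E_i)\to\cH$ have columns $\pi(g)\xi_i$,
$g\in E_i$. Given $f\in\cH$ and $\eta>0$, there are $k_0=e,k_1,\dots,k_n$ in
$\Lambda$ with the following properties. The sets $E_ik_i$ are pairwise
disjoint. Moreover, if
\[
 \phi'=\sum_{j=0}^n\pi(k_j)^{-1}\xi_j
\]
and $X'$ has columns $\pi(g)\pi(k_i)\phi'$, $g\in E_i$, then
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\|X'^*f-X^*f\|<\eta$;
\item $\|X'^*X'-X^*X-\bigoplus_iJ_i\|<\eta$, where
$J_i=\sum_{j\ne i}J(E_i,\xi_j)$;
\item $\|\omega_{\phi'}-\sum_{j\ge0}\omega_{\xi_j}\|_1<\eta$ and
$\|\phi'-\xi_0\|^2<\sum_{j\ge1}\|\xi_j\|^2+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k_j=h_{m_j}$ for $j\ge1$. Call a quantity $q(m_1,\dots,m_n)$
\emph{negligible} if
\[
 \limsup_{m_1\to\infty}\cdots\limsup_{m_n\to\infty}|q|=0 .
\]
Finitely many negligible quantities can be made arbitrarily small by a single
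choice of $m_1,\dots,m_n$. For $i\ne i'$ and fixed $s$, the indicator of the
event $k_i^{-1}sk_{i'}\in Z$ is negligible. This gives disjointness.

\Step{Step 1: the columns}
The column of $X'$ with index $(i,g)$ is $\sum_jv(i,g,j)$, where
\[
 v(i,g,j)=\pi(g)\pi(k_i)\pi(k_j)^{-1}\xi_j .
\]
The term $j=i$ is the corresponding column of $X$. For $j\ne i$, the inner
product with $f$ is negligible, because $\pi(h_m)^{\pm1}\to0$ weakly. This
proves (a).

\Step{Step 2: the Gram matrix}
Put $c=\ip{v(i',g',j')}{v(i,g,j)}$ and $s=g^{-1}g'$. Then
\[
 |c|=\bigl|\ip{\pi(k_jk_i^{-1}s\,k_{i'}k_{j'}^{-1})\xi_{j'}}{\xi_j}\bigr| .
\]
If $i=j$ and $i'=j'$, then $c$ is an entry of $X^*X$. If exactly one of these
equalities holds, two letters cancel. Each remaining letter $k$ occurs once,
and $c$ is negligible.

Suppose that $i\ne j$ and $i'\ne j'$. Let $p\ge1$ be the largest of the four
indices, so that the limit in $m_p$ is the first one that affects $c$. If $p$
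occurs once, then $c$ is negligible. Otherwise one of three cases holds.
\begin{itemize}[leftmargin=*]
\item $p=j=i'$ or $p=i=j'$. The word contains $k_pak_p$ or
$k_p^{-1}ak_p^{-1}$, where $a$ and the outer factors do not depend on $m_p$.
By (E2), $c$ is negligible.
\item $p=j=j'$. The word is $k_pak_p^{-1}$ with $a=k_i^{-1}sk_{i'}$. By (E2),
$\limsup_{m_p}|c|\le\|\xi_p\|^2\mathbf 1_Z(a)$. This is negligible unless
$i=i'$ and $s\in Z$.
\item $p=i=i'$. If $s\notin Z$, then $c$ is negligible by (E2). If $s\in Z$,
the word equals $sk_jk_{j'}^{-1}$, and $c$ is negligible unless $j=j'$.
\end{itemize}
Only the terms with $i=i'$, $j=j'\ne i$ and $s\in Z$ survive. For these,
\[
 c=\beta(k_j,s)\overline{\beta(k_i,s)}\,\ip{\pi(g')\xi_j}{\pi(g)\xi_j}.
\]
By (E3), this differs negligibly from the entry of $J(E_i,\xi_j)$. This
proves (b).

\Step{Step 3: the central coefficients}
Expand $\omega_{\phi'}$ as a double sum over $j$ and $j'$. By (E1) and the
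invariance of $\cD$, the terms with $j\ne j'$ have negligible $\ell^1$ norm.
The $j$th diagonal term is $\beta(k_j,\cdot)\omega_{\xi_j}$, which tends to
$\omega_{\xi_j}$ in $\ell^1$ by (E3) and dominated convergence. The cross
terms in $\|\phi'-\xi_0\|^2$ are negligible as well. This proves (c).
\end{proof}

\subsection{Exhausting the defect}

Fix $0<\kappa<1$ and put $\theta=(1-\kappa)/2$. Call a block $(F,\phi)$
\emph{admissible} if $\|\omega_\phi\|_1<\kappa$ and $\|S(F,\phi)\|<1$.

\begin{lemma}\label{lem:improve}
Assume the amplification property and the existence of an escape sequence. Let
$(F,\phi)$ be admissible, let $\|f\|=1$, and let $\eta>0$. There is an
admissible block $(F',\phi')$ with $F\subset F'$, $\|\phi'-\phi\|<\eta$, and
\[
 1-\ip{S(F',\phi')f}f\le(1-\theta/2)\bigl(1-\ip{S(F,\phi)f}f\bigr).
\]
\end{lemma}

\begin{proof}
Write $S_0=S(F,\phi)$ and $\Delta=I-S_0$. Put $a=\ip{\Delta f}f>0$ and
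$u=a^{-1/2}\Delta f$. Then $|\ip uf|^2=a$, and $P_u\le\Delta$ by the
Cauchy--Schwarz inequality for the form of $\Delta$. For small
$\varepsilon>0$, choose blocks $(E_i,\xi_i)$, $1\le i\le n$, that satisfy
\eqref{eq:amp} for the vector $\sqrt\theta\,u$. Let $S_1$ be the sum of their
frame operators. Put $(E_0,\xi_0)=(F,\phi)$, and use the notation of
Lemma~\ref{lem:place}.

By Lemma~\ref{lem:J}, $J_0\le\varepsilon I$. For $i\ge1$, the same lemma gives
\[
 J_i\le\sum_{j\ge0}J(E_i,\xi_j)\le(\kappa+\varepsilon)I .
\]
Hence $\bigoplus_iJ_i\le I-D$, where $D$ is multiplication by $1-\varepsilon$
on $\ell^2(E_0)$ and by $1-\kappa-\varepsilon$ on the other summands. Now
\[
 XD^{-1}X^*=\frac{S_0}{1-\varepsilon}+\frac{S_1}{1-\kappa-\varepsilon}
 =S_0+\tfrac12P_u+O(\varepsilon),
\]
with an error in operator norm that is uniform over the choice of blocks. Also
$S_0+\frac12P_u\le\frac12(I+S_0)$, which has norm less than one. For small
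$\varepsilon$ we conclude that $\|XD^{-1/2}\|<1$. Thus $D-X^*X$ is positive
definite, and
\begin{equation}\label{eq:slack}
 \Bigl\|X^*X+\bigoplus_iJ_i\Bigr\|<1 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:gain}
 1-\|X^*f\|^2=a-\ip{S_1f}f\le(1-\theta)a+\varepsilon .
\end{equation}

Fix $\varepsilon$ so small that, in addition, $\varepsilon<\theta a/2$,
$\varepsilon<\eta^2$, and $\|\omega_\phi\|_1+\varepsilon<\kappa$. Apply
Lemma~\ref{lem:place} with a sufficiently small tolerance, and put
$F'=\bigcup_iE_ik_i$. The union is disjoint, so $S(F',\phi')=X'X'^*$. By (b)
and \eqref{eq:slack}, this operator has norm less than one. By (c), we have
$\|\omega_{\phi'}\|_1<\kappa$ and $\|\phi'-\phi\|<\eta$. The defect estimate
follows from (a) and \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:storage}]
Choose $\kappa$ with $\|\omega_{\phi_0}\|_1<\kappa<1$, and put
$F_0=\varnothing$. Let $(f_n)$ be a dense sequence in the unit sphere.
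Finitely many applications of Lemma~\ref{lem:improve} at each stage produce
admissible blocks $(F_n,\phi_n)$ with $F_{n-1}\subset F_n$ and
\[
 \ip{S(F_n,\phi_n)f_n}{f_n}>1-\frac1n,\qquad
 \|\phi_n-\phi_{n-1}\|<\frac{\eta\,2^{-n}}{(1+|F_{n-1}|)^{1/2}} .
\]
Put $\phi=\lim_n\phi_n$ and $\Gamma=\bigcup_nF_n$. Then
$\|\phi-\phi_0\|\le\eta$. The analysis operators of $\pi(F_n)\phi$ and
$\pi(F_n)\phi_n$ differ in norm by at most
$|F_n|^{1/2}\|\phi-\phi_n\|\le\eta2^{-n}$. Since the sets $F_n$ increase, the
analysis operator $C$ of $\pi(\Gamma)\phi$ satisfies $\|C\|\le1$. Also
\[
 \|Cf_n\|\ge(1-1/n)^{1/2}-\eta2^{-n}.
\]
Every tail of $(f_n)$ is dense in the unit sphere, so $C$ is an isometry.
\end{proof}

\section{Central decay and escape in exponential solvable Lie groups}
\label{sec:exp}

Let $G$, $\pi$, $Q=G/K$ and $\Lambda$ be as in Theorem~\ref{thm:main}. In the
next two lemmas we assume that $\pi$ is not square-integrable modulo $K$.

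The group $Q$ is exponential and nontrivial. Hence it has no nontrivial
compact subgroup, and its center $Y$ is a real vector group. The lattice
$\Lambda$ is amenable, infinite and cocompact \cite[Theorem~3.1]{Rag}. Put
$Z=\Lambda\cap Y$. Every element of $\Lambda\setminus Z$ has an infinite
conjugacy class in $\Lambda$ \cite[Section~2.1]{EvV}.

\begin{lemma}[Central decay]\label{lem:central}
There are a $Z$-summable, $\pi(Q)$-invariant subspace $\cD$ and a continuous
homomorphism $\chi$ of $Q$ onto a noncompact Lie group such that, for all
$\xi,\eta\in\cD$,
\begin{equation}\label{eq:relmix}
 \sum_{z\in Z}|\ip{\pi(z)\pi(h)\xi}\eta|\longrightarrow0
 \qquad\text{as }\chi(h)\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write $\beta(x,y)=\e^{ib(x)(y)}$, where $b:Q\to Y^*$ is a continuous
homomorphism. Its image is a linear subspace. If $y$ annihilates this image,
then $\pi(y)$ is scalar by Schur's lemma, and so $y=0$. Hence $b$ is onto. We
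also regard $b$ as a homomorphism on $G$, with differential
$\dot b:\mathfrak g\to Y^*$.

\Step{Step 1: smooth vectors decay along the center}
Let $\xi,\eta$ be smooth vectors for $G$. Differentiating \eqref{eq:beta}
along $\exp(tX)$ gives
\[
 -i\,\dot b(X)(y)\ip{\pi(y)\xi}\eta
 =\ip{\pi(y)d\pi(X)\xi}\eta+\ip{\pi(y)\xi}{d\pi(X)\eta}.
\]
Let $X_1,\dots,X_l$ be any elements whose images under $\dot b$ span $Y^*$.
Iterating the identity, we obtain for every $N$
\begin{equation}\label{eq:decay}
 |\ip{\pi(y)\xi}\eta|\le C_N(1+|y|)^{-N}\|\xi\|_N\|\eta\|_N\qquad(y\in Y).
\end{equation}
Here $\|\xi\|_N$ is the sum of the norms of the derivatives of $\xi$ of order
at most $N$ in the directions $X_1,\dots,X_l$. Since $Z$ is discrete in $Y$,
the space of smooth vectors is $Z$-summable.

\Step{Step 2: the case $b(Y)\ne Y^*$}
Choose $0\ne r\in Y$ annihilated by $b(Y)$, and put $\chi(x)=b(x)(r)$. This is
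a homomorphism onto $\R$ that vanishes on $Y$. Lift the line $t\mapsto tr$ to a
one-parameter subgroup of $G$, and write its image under $\pi$ as $\e^{itA}$.
Then
\[
 \pi(x)A\pi(x)^{-1}=A+\chi(x).
\]
Thus $\pi(x)$ translates the $A$-spectrum of a vector by $-\chi(x)$.

Let $\cD$ be the space of smooth vectors with compact $A$-spectrum. It is
invariant. If $\psi\in C_c^\infty(\R)$ and $\xi$ is smooth, then
$\pi(x)\psi(A)\xi=\psi(A+\chi(x))\pi(x)\xi$ is a smooth function of $x\in G$.
So $\psi(A)\xi\in\cD$, and $\cD$ is dense. For $\xi,\eta\in\cD$ and large
$|\chi(h)|$, the vectors $\pi(z)\pi(h)\xi$ and $\eta$ have disjoint spectra
for all $z\in Z$. The sum in \eqref{eq:relmix} is then zero.

\Step{Step 3: the case $b(Y)=Y^*$}
Now $b|_Y$ is bijective, so $Q=Q_1\times Y$ with $Q_1=\ker b$. If $Q_1$ were
trivial, \eqref{eq:decay} would make $\pi$ square-integrable. Hence $Q_1$ is
noncompact. Let $\chi$ be the projection onto $Q_1$, and let $\cD$ be the
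space of all smooth vectors.

In \eqref{eq:decay} we may take the $X_j$ to be lifts of a basis of the Lie
algebra of $Y$. The operators $d\pi(X_j)$ then commute with $\pi(Q_1)$. For
$h=h_1y_0$ with $h_1\in Q_1$ and $y_0\in Y$, this gives
\[
 |\ip{\pi(z)\pi(h)\xi}\eta|\le C(1+|z+y_0|)^{-N},
\]
with $C$ independent of $h$. By Theorem~\ref{thm:BL}, the left side is also at
most a number $\varepsilon(h_1)$ that tends to zero as $h_1\to\infty$. Take
the geometric mean of the two bounds, with $N>2\dim Y$, and sum over $Z$. The
result is $O(\varepsilon(h_1)^{1/2})$, uniformly in $y_0$.
\end{proof}

\begin{lemma}[Escape]\label{lem:escape}
For this choice of $Z$ and $\cD$, the lattice $\Lambda$ contains an escape
sequence.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be a left-invariant mean on $\Lambda$. A set with infinitely
many pairwise disjoint left translates has mean zero. This applies to the
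following subsets of $\Lambda$.
\begin{itemize}[leftmargin=*]
\item The set $\{h:\chi(h)\in C\}$, for compact $C$. Indeed, $\chi(\Lambda)$
is unbounded because $\Lambda$ is cocompact.
\item The set $\{h:hsh=t\}$, for $s,t\in\Lambda$. The equation reads
$(hs)^2=ts$, and square roots in an exponential group are unique.
\item The sets $\{h:hsh^{-1}=t\}$ and $\{h:h^{-1}sh=t\}$, for $s\notin Z$.
Each is empty or a left coset of a centralizer of infinite index.
\end{itemize}
List these sets in a sequence, letting $C$ run through a compact exhaustion.
Let $Z_m$ be finite sets increasing to $Z$, and put
\[
 B_m=\{h\in\Lambda:|\beta(h,z)-1|<1/m\text{ for all }z\in Z_m\}.
\]
The map $h\mapsto(\beta(h,z))_{z\in Z_m}$ is a homomorphism into a torus.
Therefore finitely many left translates of $B_m$ cover $\Lambda$, and
$\mathfrak m(B_m)>0$. Choose $h_m\in B_m$ outside the first $m$ sets of the
list.

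Condition (E3) is clear, and (E1) follows from Lemma~\ref{lem:central}. The
group elements in (E2) leave every finite subset of $\Lambda$, hence every
compact subset of $Q$. So (E2) follows from Theorem~\ref{thm:BL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (ii), and (ii) implies (i). If $\pi$ is
square-integrable modulo $K$, then Theorem~\ref{thm:density} shows that (i)
implies (iv) and that (iv) implies (iii).

Otherwise (iv) holds, and we must prove (iii). The group $Q$ is amenable, and
it is unimodular because it has a lattice. The projective representation $\pi$
of $Q$ is singular, so it is compressible by Lemma~\ref{lem:compress}. Schur's
lemma gives $Z_0=\{e\}$. With $\cD$ as in Lemma~\ref{lem:central},
Proposition~\ref{prop:amp} yields the amplification property, and
Lemma~\ref{lem:escape} yields an escape sequence. Theorem~\ref{thm:storage},
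applied with $\phi_0=0$, now gives a Parseval frame supported by $\Lambda$.
\end{proof}

\begin{example}[Chirps remove the Nyquist barrier]
Let $G$ be the four-dimensional nilpotent group of pairs $(x,p)$, where
$x\in\R$ and $p$ is a real polynomial of degree at most two. It acts
irreducibly on $L^2(\R)$ by $f(t)\mapsto\e^{2\pi ip(t)}f(t-x)$, and $K$
consists of the constant polynomials. By Plancherel's theorem, the integral of
a squared coefficient over translations and linear modulations does not depend
on the quadratic term of $p$. So $d_\pi=0$.

For each integer $N\ge1$, the pairs $(Nk,Nmt+Nnt^2)$ with $(k,m,n)\in\Z^3$
form a lattice in $G/K$. Hence there are $\phi$ and $\Gamma\subset\Z^3$ such
that
\[
 \e^{2\pi iN(mt+nt^2)}\phi(t-Nk),\qquad(k,m,n)\in\Gamma,
\]
is a Parseval frame for $L^2(\R)$. If only $n=0$ is allowed and $N\ge2$, such
a family is never complete.
\end{example}

\section{Amenable ICC groups and simple Lie groups}\label{sec:beyond}

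When the center is finite, escape sequences exist for purely algebraic
reasons.

\begin{lemma}\label{lem:neumann}
Let $\Lambda$ be a countably infinite group with a finite central subgroup $Z$,
and suppose that all conjugacy classes outside $Z$ are infinite. Then
$\Lambda$ contains a sequence that is an escape sequence for every mixing
unitary representation, with $\cD=\cH$.
\end{lemma}

\begin{proof}
Condition (E3) is automatic. By mixing, it suffices to make $h_m$ and the
group elements in (E2) tend to infinity.

Call a set \emph{thin} if it is contained in a finite union of cosets of
subgroups of infinite index. Left and right translates of thin sets are thin.
By B.~H.~Neumann's lemma \cite{Neumann}, $\Lambda$ itself is not thin. Finite
sets are thin, and so are $\{h:hsh^{-1}=t\}$ and $\{h:h^{-1}sh=t\}$ for
$s\notin Z$. By a diagonal choice, it remains to show that $\Lambda$ is not
the union of a thin set $T$ and $n$ sets of the form $R(s,t)=\{h:hsh=t\}$.

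Suppose it were. Choose $y_0,\dots,y_n$ distinct modulo $Z$, and let $x$ lie
outside the thin set $\bigcup_iy_i^{-1}T$. Two of the points $y_ix$ belong to
the same set $R(s,t)$. Write them as $h=y_ix$ and $yh$, where
$y=y_jy_i^{-1}\notin Z$. The equation $yhsyh=hsh$ gives
\[
 (hs)\,y\,(hs)^{-1}=y^{-1}.
\]
So $hs$ lies in a fixed coset of the centralizer of $y$, which has infinite
index. There are only finitely many choices of $i$, $j$ and $s$. Hence all
such $x$ lie in one thin set, and $\Lambda$ is thin. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:icc}]
Condition (ii) implies (i), and (i) implies (iii) by
Proposition~\ref{prop:pure}. Assume (iii). If $\pi$ is contained in the
regular representation, the projection of the standard basis of
$\ell^2(\Lambda)$ is a Parseval orbit frame.

If $\pi$ is singular, take $G=\Lambda$, $Z=\{e\}$ and $\cD=\cH$.
Lemma~\ref{lem:compress} and Proposition~\ref{prop:amp} give the amplification
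property, and Lemma~\ref{lem:neumann} gives an escape sequence. Since
$\|\omega_{\phi_0}\|_1=\|\phi_0\|^2$, Theorem~\ref{thm:storage} gives both
(ii) and the density assertion. Finally, every irreducible representation
satisfies (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Lemmas~\ref{lem:compress} and \ref{lem:subgroup}, $\pi$ is compressible.
Let $\Lambda$ be a lattice, and let $Z$ be its intersection with the center of
$G$. Proposition~\ref{prop:amp} applies with $\cD=\cH$, since $Z$ is finite.
By the Borel density theorem \cite[Chapter~V]{Rag}, an element that
centralizes a lattice is central in $G$. So the conjugacy classes of $\Lambda$
outside $Z$ are infinite. The Howe--Moore theorem \cite{HM} shows that $\pi$
is mixing. Now apply Lemma~\ref{lem:neumann} and Theorem~\ref{thm:storage}.
\end{proof}

For abelian $N$, the hypothesis says that the spectral measure of $\pi|_N$ is
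singular with respect to Haar measure on the dual group.

\begin{example}[The metaplectic representation]
Let $n\ge2$. In the metaplectic representation on $L^2(\R^n)$, the group $N$
of symmetric matrices $B$ acts by multiplication by $\e^{\pi ix^TBx}$. Its
spectral measure is carried by the matrices of rank one, which form a null
set. Hence every lattice in $\mathrm{Mp}(2n,\R)$ supports a Parseval frame.
The same argument covers every infinite-dimensional irreducible
representation of rank less than $n$ in the sense of Howe \cite{Howe}.
\end{example}

\begin{example}[Frames of integer dilates]
Let $\mathrm{SL}_n(\R)$ act on $L^2(\R^n)$ by change of variables, with
$n\ge4$. Let $N$ consist of the shears $(x',x'')\mapsto(x'+Bx'',x'')$ of
$\R^2\times\R^{n-2}$. After a Fourier transform in $x'$, the spectral measure
of $N$ is seen to be carried by the $2\times(n-2)$ matrices of rank one, again
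a null set. Hence $L^2(\R^n)$ has a Parseval frame of the form
$(\phi(\gamma^{-1}x))_{\gamma\in\Gamma}$, with $\Gamma$ contained in any given
finite-index subgroup of $\mathrm{SL}_n(\Z)$.
\end{example}

\section{An irreducible Heisenberg model without orbit frames}
\label{sec:counter}

\subsection{Finite Gaussians}

On $\ell^2(\Z/d\Z)$ put $(W_d(a,b)v)(j)=\e^{2\pi ibj/d}v(j-a)$. For
$z\in\Z^2$, let $|z|_d$ be the Euclidean distance from $z$ to $d\Z^2$. Let
$v_d$ be the even unit vector obtained by normalizing
$j\mapsto\sum_{k\in\Z}\e^{-\pi(j+kd)^2/d}$, and put
$V_d(z)=\ip{W_d(z)v_d}{v_d}$. Poisson summation gives
\[
 V_d(z)=c_d\sum_{(a,b)\in z+d\Z^2}\e^{\pi iab/d}\,\e^{-\pi(a^2+b^2)/(2d)},
 \qquad c_d=1+O(\e^{-\pi d/2}).
\]
The terms other than one of smallest norm contribute $O(\e^{-\pi d/8})$. For
$d\ge5$ we obtain, with absolute constants,
\begin{gather}
 |V_d(z)|\le C\e^{-\pi|z|_d^2/(2d)},\qquad
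 |V_d(z)|=\e^{-\pi|z|_d^2/(2d)}+O(\e^{-\pi d/8}),\label{eq:V1}\\
 |1-V_d(z)|\le C|z|^2/d .\label{eq:V2}
\end{gather}

\subsection{The representation}

Choose primes $d_n\ge5$ with $d_{n+1}\ge(d_1\cdots d_n)^3$. Let $\cH$ be the
infinite tensor product of the spaces $\ell^2(\Z/d_n\Z)$ with reference
vectors $v_{d_n}$. Write $U_n(z)$ for $W_{d_n}(z)$ acting on the $n$th factor.
By \eqref{eq:V2}, the product $\pi(z)=\prod_nU_n(z)$ converges strongly to a
unitary operator, and
\[
 \pi(a,b)\pi(a',b')=\e^{-2\pi i\alpha ab'}\pi(a+a',b+b'),\qquad
 \alpha=\sum_n1/d_n .
\]
So $\pi(1,0)$ and $\pi(0,1)$ generate a unitary representation of the integer
Heisenberg group. Each group element acts as a unimodular multiple of some
$\pi(z)$.

This representation is irreducible. Fix $n$ and $w\in\Z^2$. For $M\ge n$, the
Chinese remainder theorem gives $z_M$, with coordinates in
$[0,d_1\cdots d_M)$, that is congruent to $w$ modulo $d_n$ and to zero modulo
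the other $d_j$ with $j\le M$. Since $\sum_{j>M}|z_M|^2/d_j\to0$, estimate
\eqref{eq:V2} shows that $\pi(z_M)\to U_n(w)$ strongly. The operators $U_n(w)$
generate the full matrix algebra of each factor, so their commutant consists
of scalars.

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Suppose that $(\pi(\gamma)\phi)_{\gamma\in\Gamma}$ is a frame with bounds
$A,B$. Here $\Gamma$ is a countable family of points of $\Z^2$, and we may
assume $\|\phi\|=1$.

\Step{Step 1: two more Bessel families}
Let $\mathcal P$ be the tensor product of the reflections $j\mapsto-j$, and
put $\psi=\mathcal P\phi$. Since $\mathcal P\pi(z)\mathcal P=\pi(-z)$, the
family $(\pi(\gamma)^{-1}\psi)$ has upper frame bound $B$.

Let $p_n$ be the projection onto $v_{d_n}$ in the $n$th factor. Then
$p_n\to I$ strongly, and
\[
 p_n=\frac1{d_n}\sum_{w\bmod d_n}\overline{V_{d_n}(w)}\,U_n(w).
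\]
By \eqref{eq:V1}, the absolute values of these coefficients have sum at most
an absolute constant $C_0$. Each $U_n(w)$ commutes with each $\pi(\gamma)$ up
to a unimodular scalar. Hence $(\pi(\gamma)p_n\phi)$ has upper frame bound
$C_0^2B$.

\Step{Step 2: isolate a remote factor}
For $w\in\Z^2$ put
\[
 a_{n,w}(\gamma)=\ip{U_n(w)\psi}{\pi(\gamma)\phi},\qquad
 a'_{n,w}(\gamma)=\ip{U_n(w)p_n\psi}{\pi(\gamma)p_n\phi}.
\]
Replace first $\phi$ by $p_n\phi$ and then $\psi$ by $p_n\psi$, using the two
families of Step~1 in turn. This gives, uniformly in $w$,
\begin{equation}\label{eq:aa}
 \|a_{n,w}-a'_{n,w}\|_2\le
 \sqrt B\,\|\phi-p_n\phi\|+C_0\sqrt B\,\|\psi-p_n\psi\|\longrightarrow0 .
\end{equation}
The tensor structure shows that
$|a'_{n,w}(\gamma)|^2=\mu_n(\gamma)|V_{d_n}(\gamma-w)|^2$, where
$\mu_n(\gamma)\ge0$ does not depend on $w$. Write $d=d_n$. For large $n$ and
all $w$, the frame inequalities and \eqref{eq:aa} yield
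\begin{equation}\label{eq:mu}
 A/2\le\sum_{\gamma\in\Gamma}\mu_n(\gamma)|V_d(\gamma-w)|^2\le2B .
\end{equation}

\Step{Step 3: compare with a vanishing tail}
By the upper bound in \eqref{eq:mu} and by \eqref{eq:V1}, every
$|\cdot|_d$-ball of radius $\sqrt d$ has $\mu_n$-mass $O(B)$. The annulus
$k\sqrt d\le|z-w|_d<(k+1)\sqrt d$ is covered by $O(k+1)$ such balls. We can
therefore fix $R\ge1$, independent of $n$ and $w$, so that the points with
$|\gamma-w|_d>R\sqrt d$ contribute at most $A/4$ to \eqref{eq:mu}.

Take $w=(\lceil2R\sqrt d\,\rceil,0)$. For large $n$, the remaining points
satisfy $R\sqrt d\le|\gamma|_d\le4R\sqrt d$. By \eqref{eq:V1}, they satisfy
$|V_d(\gamma)|\ge c$ for some $c>0$ independent of $n$. Since
$|V_d(\gamma-w)|\le1$, we obtain
\[
 \frac A4\le c^{-2}\sum_{|\gamma|_{d_n}\ge R\sqrt{d_n}}|a'_{n,0}(\gamma)|^2 .
\]
The sequence $a_{n,0}(\gamma)=\ip\psi{\pi(\gamma)\phi}$ is square-summable and
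independent of $n$. Each fixed $\gamma$ eventually drops out of the sum. By
\eqref{eq:aa} and dominated convergence, the right side tends to zero. This is
a contradiction.
\end{proof}

\section{Final remarks}

\begin{remark}[Both hypotheses of Theorem~\ref{thm:icc} are needed]
The representation of Section~\ref{sec:counter} lifts to every group that maps
onto the integer Heisenberg group $H_3(\Z)$. In particular, every countable
nonabelian free group has an irreducible representation with no orbit frame.
So does the amenable ICC group $(\Z/2\Z)\wr H_3(\Z)$, and hence mixing cannot
be omitted.

For the ICC hypothesis, let $\mu$ be a singular probability measure on the
circle whose Fourier coefficients tend to zero. The representation of $\Z$ on
$L^2(\mu)\oplus L^2(\mu)$ is mixing and singular, but it is not cyclic.
\end{remark}

\begin{remark}[Exact tightness without a lattice]
The exhaustion argument also removes the $\varepsilon$ from the storage
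theorem of \cite{Oussa26}. There one has $\pi(h_m)\to0$ weakly, together with
arbitrarily large finite sets $E$, arbitrarily close to $e$, such that
$\pi(h_mg^{-1}g'h_m^{-1})\to0$ weakly for distinct $g,g'\in E$.

In Lemma~\ref{lem:improve}, take $Z=\{e\}$ and use the single block
$(E,\xi)$ with $\xi=(\theta/|E|)^{1/2}u$. Put $\phi'=\phi+\pi(h_m)\xi$ and
$F'=F\cup Eh_m^{-1}$. The old columns change by at most $|F|^{1/2}\|\xi\|$ in
operator norm, which is small when $|E|$ is large. The new columns are
$\pi(g)\xi+\pi(gh_m^{-1})\phi$. Their second summands tend weakly to zero, are
asymptotically orthogonal, and have squared norm less than $\kappa$. Thus
\eqref{eq:slack} and \eqref{eq:gain} apply as before, and the proof of
Theorem~\ref{thm:storage} gives an exact Parseval frame.
\end{remark}

\begin{remark}[What remains open]
We do not know whether every lattice supports an orthonormal basis when
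$d_\pi=0$ in Theorem~\ref{thm:main}. Nor do we know whether the conclusion of
Theorem~\ref{thm:simple} holds for the unitary principal series of
$\mathrm{SL}_2(\R)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bekka}
B.~Bekka, \emph{Square integrable representations, von Neumann algebras and an
application to Gabor analysis}, J. Fourier Anal. Appl. \textbf{10} (2004),
325--349.

\bibitem{BL}
M.~E.~B. Bekka and J.~Ludwig, \emph{Complemented $*$-primitive ideals in
$L^1$-algebras of exponential Lie groups and of motion groups}, Math. Z.
\textbf{204} (1990), 515--526.

\bibitem{BvV}
I.~Belti\c t\u a and J.~T. van Velthoven, \emph{Coherent frames with zero
Beurling density}, arXiv:2604.00765.

\bibitem{DLT}
J.~de Dios Pont, L.~Liehr, and M.~A. Taylor, \emph{Cantor measures with odd
base do not admit Fourier frames}, arXiv:2607.08656.

\bibitem{Enstad}
U.~Enstad, \emph{The density theorem for projective representations via
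twisted group von Neumann algebras}, J. Math. Anal. Appl. \textbf{511} (2022),
126072.

\bibitem{EvV}
U.~Enstad and J.~T. van Velthoven, \emph{On sufficient density conditions for
lattice orbits of relative discrete series}, Arch. Math. \textbf{119} (2022),
279--291; arXiv:2112.05502.

\bibitem{FOSZ}
D.~Freeman, E.~Odell, Th.~Schlumprecht, and A.~Zs\'ak, \emph{Unconditional
structures of translates for $L_p(\R^d)$}, Israel J. Math. \textbf{203}
(2014), 189--209.

\bibitem{HLL}
X.-G. He, C.-K. Lai, and K.-S. Lau, \emph{Exponential spectra in $L^2(\mu)$},
Appl. Comput. Harmon. Anal. \textbf{34} (2013), 327--338.

\bibitem{Howe}
R.~Howe, \emph{On a notion of rank for unitary representations of the
classical groups}, in Harmonic analysis and group representations, Liguori,
Naples, 1982, pp.~223--331.

\bibitem{HM}
R.~E. Howe and C.~C. Moore, \emph{Asymptotic properties of unitary
representations}, J. Funct. Anal. \textbf{32} (1979), 72--96.

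\bibitem{Neumann}
B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math.
Soc. \textbf{29} (1954), 236--248.

\bibitem{Oussa18}
V.~Oussa, \emph{Frames arising from irreducible solvable actions. I}, J.
Funct. Anal. \textbf{274} (2018), 1202--1254.

\bibitem{Oussa19}
V.~Oussa, \emph{Compactly supported bounded frames on Lie groups}, J. Funct.
Anal. \textbf{277} (2019), 1718--1762.

\bibitem{Oussa26}
V.~Oussa, \emph{Near-Parseval orbit frames for irreducible unitary
representations: from mixing and expansion}, arXiv:2608.15182.

\bibitem{Perelomov}
A.~M. Perelomov, \emph{Coherent states for arbitrary Lie group}, Comm. Math.
Phys. \textbf{26} (1972), 222--236.

\bibitem{Rag}
M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, New
York, 1972.

\bibitem{Rieffel}
M.~A. Rieffel, \emph{Von Neumann algebras associated with pairs of lattices in
Lie groups}, Math. Ann. \textbf{257} (1981), 403--418.

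\bibitem{RvV}
J.~L. Romero and J.~T. van Velthoven, \emph{The density theorem for discrete
series representations restricted to lattices}, Expo. Math. \textbf{40}
(2022), 265--301; arXiv:2003.08347.

\bibitem{Voiculescu}
D.~Voiculescu, \emph{Dynamical approximation entropies and topological entropy
in operator algebras}, Comm. Math. Phys. \textbf{170} (1995), 249--281.

\end{thebibliography}
\end{document}
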